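\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bH}{\mathbf H}
\newcommand{\bY}{\mathbf Y}
\newcommand{\MF}{\operatorname{MF}}
\newcommand{\Hom}{\operatorname{Hom}}
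\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Kos}{\operatorname{Kos}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\fib}{\mathrm{fib}}

\begin{document}

\title{Mirror symmetry for complete intersections in algebraic tori
via the universal family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Morimura, Sibilla and Zhou that the
wrapped Fukaya category of a complete intersection in an algebraic torus is the
category of matrix factorizations of its toric Landau--Ginzburg mirror.
As their coefficients vary, the complete intersections sweep out a product of
pairs of pants and a torus, whose mirror is affine.
Constraining the absolute values of the coefficients is mirror to removing the
unstable locus in the Cox construction, and fixing their arguments is mirror to
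dividing by the Cox torus.
The unstable locus is detected by the cohomology of rank one local systems.
We compute no skeleton and glue no local mirror equivalences.
\end{abstract}

\maketitle

\section{Introduction}

Homological mirror symmetry (HMS) predicts that the Fukaya category of a
symplectic manifold can be read off from the algebraic geometry of a second
space. Subvarieties of algebraic tori are a good testing ground, because
tropical geometry supplies an explicit candidate for that space.
For a complete intersection $\bH\subset(\C^*)^n$ the candidate is a toric
Landau--Ginzburg model $(\bY,W_\bY)$, proposed by Abouzaid, Auroux and
Katzarkov \cite{AAK}. The comparison between coherent sheaves on $\bH$ and the
Fukaya category of this model is the subject of \cite{AA}. The opposite
direction, which compares the wrapped Fukaya category $\cW(\bH)$ with matrix
factorizations of $W_\bY$, is the main theorem of Morimura, Sibilla and Zhou
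\cite{MSZ}. The aim of this article is to give a simpler proof of that theorem.

\subsection{Fukaya categories and localization}
Two methods have been used to compute $\cW(\bH)$.
The first finds a Lagrangian skeleton and studies microlocal sheaves on it.
It was carried out for pairs of pants by Nadler \cite{Nad}, for hypersurfaces
with star-shaped triangulations by Gammage--Shende and Zhou \cite{GS,Zho}, and
for Batyrev--Borisov complete intersections by Ko\v zevnikov \cite{Koz}.
The second cuts $\bH$ into pieces resembling pairs of pants and glues the mirror
equivalences of the pieces. For curves this is due to Lee and to
Pascaleff--Sibilla \cite{Lee,PS}; see also \cite{Pas}. It is the method of
\cite{MSZ}. There one deforms $\bH$ to a tropically localized model, controls
the Reeb flow in order to prove descent, and makes the local equivalences
compatible on overlaps.

We enlarge $\bH$ instead of cutting it. The total space of the family of all
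complete intersections with given monomials is a product of pairs of pants and a
torus, so its mirror is known. We then pass to a quotient of this one
equivalence. A quotient category is determined by the objects it kills, so there
are no compatibilities to verify.

The closest precedent is Shende's proof of toric mirror symmetry \cite{She},
which starts from affine space and mirrors the steps of the Cox construction.
The correspondence between covers and equivariant objects goes back to Seidel
\cite{Sei}, and is applied to pairs of pants in \cite{Shr,GN,LP}.
Infinite cyclic covers of symplectic mapping tori are used by Kartal \cite{Kar}.
That Viterbo restriction deletes the supports of cocores from an affine mirror
is also observed in \cite[Remark 5.5]{Zar}.
What we add is the application to the universal family, together with a
topological way to find those supports.

\subsection{Main results}
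Let $T=(\C^*)^n$. Fix finite sets $A_1,\dots,A_r\subset\Z^n$, each with at least
two elements. Let $A$ be their disjoint union, and write $J_i=J\cap A_i$ for
$J\subset A$. Given $c\in(\C^*)^A$, $\rho\colon A\to\R$ and $t>1$, put
\[
\bH=\Big\{x\in T \;\Big|\; \sum_{a\in A_i}c_a t^{-\rho(a)}x^a=0,\
i=1,\dots,r\Big\}.
\]
For $\xi\in\R^n$ let $I(\xi)\subset A$ consist, for each $i$, of the elements of
$A_i$ at which $\langle a,\xi\rangle-\rho(a)$ attains its maximum over $A_i$.
Let $\Sigma$ be the collection of all subsets of the sets $I(\xi)$.
For $a\in A_i$ put $v_a=(-a,e_i)\in\Z^n\oplus\Z^r$. We assume that
\begin{equation}\label{eq:generic}
\text{for every $I\in\Sigma$ the vectors $v_a$, $a\in I$, are linearly
independent.}
\end{equation}
This says that $\rho$ triangulates each Newton polytope and that the tropical
hypersurfaces meet transversely. The triangulations need not be unimodular.

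The cones spanned by $\{v_a\}_{a\in I}$, $I\in\Sigma$, form a simplicial fan.
Let $\bY$ be the smooth toric stack given by this fan and the generators $v_a$
\cite{BCS}. Let $W_\bY$ be the sum of the $r$ monomials given by the last $r$
coordinates of $\Z^n\oplus\Z^r$. If the cones are unimodular, $\bY$ is a toric
variety. Otherwise its charts are finite quotient stacks, as in
\cite[Section 8.5]{MSZ}.

\begin{mainthm}\label{thm:A}
For $t\gg0$ the variety $\bH$ is smooth, and there is an equivalence of
split-closed $\Z/2$-graded categories
\[
\cW(\bH)\simeq\MF(\bY,W_\bY).
\]
\end{mainthm}

Passing to ind-completions gives Theorem B of \cite{MSZ}, and for $r=1$ their
Theorem A. That paper also proves a descent theorem for $\cW(\bH)$, which we
neither use nor reprove.

We now describe the argument. Let $\TT=\prod_i(\C^*)^{A_i}/\C^*$ be the torus of
coefficients, and let $P\subset\TT$ be the product of the pairs of pants
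$\{\sum_{a\in A_i}z_a=0\}$. The substitution $z_a=c_ax^a$ identifies the
universal complete intersection over $\TT$ with $\cX=P\times T$.
Its mirror is
\[
\cY=\C^A\times T^\vee,\qquad W=\sum_{i=1}^r\prod_{a\in A_i}y_a .
\]
The Cox construction presents $\bY$ as $[\cU/G]$, where $\cU\subset\cY$ is open
and $G$ is the torus dual to $\TT$. On the other side, rotate the arguments of
the coefficients of $\bH$ and thicken the resulting family. This gives a
Weinstein subdomain $E\subset\cX$, defined in Section \ref{sec:family}.

\begin{mainthm}\label{thm:B}
The mirror equivalence $\cW(\cX)\simeq\MF(\cY,W)$ induces an equivalence
$\cW(E)\simeq\MF(\cU,W)$, compatible with the gradings by $H_1(\TT\times T)$.
\end{mainthm}

Both categories in Theorem \ref{thm:B} are quotients, and each kernel is
determined by its support, a union of coordinate strata of $\cY$.
To a stratum we attach a finite order element of its stabilizer, which is also a
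local system on $\cX$. For a stratum outside $\cU$, the cohomology classes of
this local system restrict to zero on $E$, and this forces the stratum into the
support of the kernel. For a stratum inside $\cU$, a smaller product of pants
contained in $E$ keeps it out of the support. Finally, the cover of $E$ induced
by the universal cover of $\TT$ has the same Fukaya category as $\bH$.
Taking weight zero parts in Theorem \ref{thm:B} therefore gives Theorem
\ref{thm:A}.

Sections \ref{sec:review} and \ref{sec:pants} state the results we quote.
The only case of HMS among them, apart from the torus, is that of a single pair
of pants. The proof occupies Sections \ref{sec:family}--\ref{sec:hms}.

\section{Review on Fukaya categories and matrix factorizations}
\label{sec:review}
In this section, we fix conventions and collect general facts on the two sides.
Unless stated otherwise, categories are $\C$-linear $\Z/2$-graded
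$A_\infty$-categories. They are identified with their split-closed triangulated
envelopes, so that $\simeq$ means Morita equivalence.

\subsection{Equivariantization}
Let $\Lambda$ be a finitely generated abelian group.

\begin{definition}
A \emph{$\Lambda$-weighting} of a category $\cC$ is a direct sum decomposition of
its morphism complexes, indexed by $\Lambda$ and additive under the
$A_\infty$-operations. The category $\cC^\Lambda$ has objects $M(\lambda)$ for
$M\in\cC$ and $\lambda\in\Lambda$, called \emph{twists} of $M$. Its morphisms
$M(\lambda)\to M'(\lambda')$ are the morphisms $M\to M'$ of weight
$\lambda'-\lambda$. Objects of the envelope of $\cC^\Lambda$ are called
\emph{homogeneous}, and so are functors which preserve weights.
A \emph{homogeneous equivalence} is a chain of homogeneous Morita equivalences.
\end{definition}

A homomorphism $\Lambda\to\Lambda'$ turns a $\Lambda$-weighting into a
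$\Lambda'$-weighting, and preserves homogeneity.

\begin{lemma}\label{lem:weights}
\begin{enumerate}
\item The operation $\cC\mapsto\cC^\Lambda$ takes the quotient by homogeneous
objects $D_j$ to the quotient by all their twists. It commutes with homotopy
colimits of homogeneous functors.
\item A homogeneous object which is split-generated by the $D_j$ in $\cC$ is
split-generated by their twists in $\cC^\Lambda$.
\item A homogeneous equivalence $\cC\simeq\cC'$ induces
$\cC^\Lambda\simeq\cC'^\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Morphisms in the quotient are given by a bar complex. This splits by weight into
the bar complexes for the twists. A homotopy colimit is a quotient of the
Grothendieck construction by homogeneous cones. This proves (1).
An object is split-generated by the $D_j$ exactly when its unit is exact in the
quotient. The unit has weight zero, so (2) follows. For (3), use (2) and check
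full faithfulness one weight at a time.
\end{proof}

\subsection{$A$-side category}
We use the wrapped Fukaya category $\cW$ of \cite{GPS1,GPS2}, graded by
orientations and with trivial background class. For a Weinstein manifold with a
holomorphic volume form it is the $\Z/2$-folding of the $\Z$-graded category.
We do not distinguish a Liouville domain from its completion.

A smooth affine variety receives its Weinstein structure from a strictly
plurisubharmonic exhaustion $\phi$, with Liouville form $-d^c\phi$.
We take $\phi$ definable in the o-minimal structure $\R_{\exp}$, for instance a
positive definite quadratic polynomial in logarithms of absolute values of
coordinates. Any two such choices $\phi_0,\phi_1$ are deformation equivalent,
because the critical points of $(1-u)\phi_0+u\phi_1$, $0\le u\le1$, stay in a
compact set. Otherwise curve selection \cite{vdD} would give a definable curve of
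such critical points going to infinity. Along it both $\phi_0$ and $\phi_1$
eventually have positive derivative, which is absurd.
We perturb $\phi$ slightly whenever cocores are needed, so that it is Morse and
the Lagrangian cocores are properly embedded disks.

\begin{theorem}[Ganatra--Pardon--Shende]\label{thm:GPS}
The category $\cW$ is covariant for inclusions of Liouville sectors and
invariant under their deformations \cite{GPS1}. Let $X$ and $X'$ be Weinstein.
\begin{enumerate}
\item Every Lagrangian in $X$ is a twisted complex of cocores
\cite[Theorem 1.13]{GPS2}.
\item Products of Lagrangians give equivalences
$\cW(X)\otimes\cW(X')\simeq\cW(X\times X')$ and
$\cW(X)\simeq\cW(X\times T^*[0,1])$ \cite[Theorem 1.5, Corollary 1.18]{GPS2}.
\item If $X_0\subset X$ is a Weinstein subdomain, that is, a regular sublevel
set, then $\cW(X_0)$ is the quotient of $\cW(X)$ by the cocores of the handles
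outside $X_0$ \cite[Proposition 11.2]{GPS2}.
\item Suppose a hypersurface with neighborhood $F\times T^*(-1,1)$ cuts a
Liouville manifold $M$ into sectors $M^\pm$, and that $F$ and $M^\pm$ are
Weinstein up to deformation. Then $\cW(M)$ is the homotopy pushout of
$\cW(M^-)\leftarrow\cW(F)\to\cW(M^+)$ \cite[Theorem 1.35]{GPS2}.
\end{enumerate}
\end{theorem}

Given a principal $\Lambda$-cover $\tilde X\to X$, consider connected Lagrangians
with a chosen lift to $\tilde X$. An intersection point of two of them has a
weight, namely the deck transformation comparing the two lifts at that point.
Isotopies and disks lift, so these Lagrangians form a $\Lambda$-weighted
category. It contains the cocores, and we write $\cW(X)$ for it as well.
The equivalences in Theorem \ref{thm:GPS} are built from inclusions, isotopies
and counts of disks, so they are homogeneous. By Lemma \ref{lem:weights} they
induce the corresponding equivalences for $\cW(X)^\Lambda$.

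\begin{theorem}[{Lazarev \cite[Theorem 1.4]{Laz}}]\label{thm:Laz}
Let $X$ be Weinstein of dimension $2d$. There is a homomorphism from $H^d(X;\Z)$
to the Grothendieck group of twisted complexes over $\cW(X)$ which sends the
Poincar\'e dual of each Lagrangian to the class of that Lagrangian.
\end{theorem}

The reason is that each handle of index $d-1$ yields an acyclic twisted complex
of cocores representing its coboundary. This is independent of the coefficients.
The default in \cite{Laz} is characteristic two, and the theorem is used over
$\Z$, for spin Lagrangians, in \cite[Theorem 1.8]{Laz}.

\begin{definition}
Let $\mu\subset\C^*$ be a finite subgroup and $\cC$ a $\mu$-weighted category.
A \emph{trace} on $\cC^\mu$ is a homomorphism $\chi\colon K_0(\cC^\mu)\to\C$,
defined on the split-closed envelope, such that
$\chi(M(\zeta))=\zeta\chi(M)$ for all $\zeta\in\mu$.
\end{definition}

\begin{lemma}\label{lem:trace}
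Let $X$ be Weinstein of dimension $2d$, with a $\mu$-cover $\tilde X$ and
associated rank one local system $\cL$. Let $X_0$ be a Weinstein subdomain for
which both maps $H^d(X;\cL^{\pm1})\to H^d(X_0;\cL^{\pm1})$ are zero.
If a trace $\chi$ on $\cW(X)^\mu$ vanishes on the cocores outside $X_0$, then it
vanishes on every lifted Lagrangian.
\end{lemma}
\begin{proof}
Wrappings and holomorphic disks lift to the finite cover, so $\cW(X)^\mu$ is a
full subcategory of $\cW(\tilde X)$; compare \cite[Section 8b]{Sei}.
It contains all cocores of $\tilde X$. By Theorems \ref{thm:GPS}(1) and
\ref{thm:Laz}, the values of $\chi$ on Lagrangians are given by a linear form
$\ell$ on $H^d(\tilde X;\C)$. The cocores span this space, so $\ell$ is an
eigenvector of the deck group. It thus vanishes on all isotypic summands but one,
which is $H^d(X;\cL)$ or $H^d(X;\cL^{-1})$. That summand restricts to zero on
$\tilde X_0$, so it lies in the image of $H^d(\tilde X,\tilde X_0;\C)$.
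This image is spanned by lifts of the cocores outside $X_0$. Hence $\ell=0$.
\end{proof}

\subsection{$B$-side category}
Let $Y$ be a smooth connected affine variety, and $W\ne0$ a function with no
nonzero critical value. The category $\MF(Y,W)$ is the singularity category of
$W^{-1}(0)$ \cite{Orl}. The \emph{support} of an object is the closed subset of
$\Crit W$ consisting of the points at which its localization is nonzero.

\begin{theorem}\label{thm:support}
\begin{enumerate}
\item An object $M$ of $\MF(Y,W)$ is split-generated by $D_1,\dots,D_l$ if and
only if $\supp M\subset\bigcup_j\supp D_j$ \cite[Theorem 6.13]{Ste}.
\item For $U\subset Y$ open, restriction identifies $\MF(U,W)$ with the quotient
of $\MF(Y,W)$ by the objects whose support misses $U$ \cite[Section 1.10]{EP}.
\end{enumerate}
\end{theorem}

Suppose that $G=\Hom(\Lambda,\C^*)$ acts on $Y$, preserving $W$ and $U$.
The equivariant factorizations on $U$ form a $\Lambda$-weighted category, which
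in our examples split-generates $\MF(U,W)$. Since $G$ is reductive, equivariant
morphisms are the morphisms of weight zero, so
\begin{equation}\label{eq:stack}
\MF(U,W)^\Lambda=\MF([U/G],W).
\end{equation}
The support of a homogeneous object is $G$-invariant.

\section{HMS for products of pairs of pants}\label{sec:pants}
In this section, we record the mirror equivalence for $\cX$ together with its
weights, and we construct the traces needed later.

\subsection{A single pair of pants}
Let $P_m=\{z_0+\dots+z_m=0\}\subset(\C^*)^{m+1}/\C^*$. We denote by $\gamma_a$
the loop in the ambient torus on which $z_a$ turns once. Thus $\sum\gamma_a=0$.
Put $R_m=\C[y_1,\dots,y_m]/(y_1\cdots y_m)$.

\begin{theorem}[{Lekili--Polishchuk \cite[Corollary 1.1.2, Sections 3 and 5]{LP}}]
\label{thm:LP}
Let $m\ge2$. For a suitable $\Z$-grading, the wrapped Fukaya category of $P_m$ is
equivalent to $D^b\Coh(R_m)$. The modules $R_m$ and $R_m/(y_a)$ correspond to
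contractible Lagrangians $L$ and $L_a$, and $y_a\in HW^0(L,L)$ is represented by
chords winding once around $\{z_a=0\}$.
\end{theorem}

In \cite{LP}, $P_m$ is a symmetric power of a punctured sphere and these
Lagrangians are products of arcs. The chords $y_a$ are even for the grading by
orientations, and their classes generate $H_1(P_m)$. So that grading is the
reduction of the one in the theorem.

\subsection{Products}
Put $\Gamma=H_1(\TT)$ and $N=H_1(T)$, so that $\cO(T^\vee)=\C[N]$.
The universal cover of $\TT\times T$ gives $\cW(\cX)$ a weighting by
$\Gamma\oplus N$. On $\cY$ give $y_a$ the weight $\gamma_a$, and $\C[N]$ its
tautological weights. The monomials $w_i=\prod_{a\in A_i}y_a$ have weight zero.
For $a\in A_i$ let $K_a$ be the factorization $(y_a,\,w_i/y_a)$ of $w_i$.

\begin{definition}
A subset $J\subset A$ is \emph{critical} if $|J_i|\ge2$ for all $i$.
We write $O_J\subset\cY$ for the locus where $\{a\mid y_a=0\}=J$, and $V_J$ for
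its closure.
\end{definition}

The critical locus of $W$ is the union of the $O_J$ with $J$ critical. Each of
these is a single orbit of $\Hom(\Gamma\oplus N,\C^*)$.

\begin{proposition}\label{prop:product}
There is a homogeneous equivalence $\cW(\cX)\simeq\MF(\cY,W)$.
For every critical $J$ there are $a_i\in J_i$ such that
$K_{a_1}\boxtimes\dots\boxtimes K_{a_r}\boxtimes\cO_{T^\vee}$ corresponds to a
contractible Lagrangian.
\end{proposition}
\begin{proof}
Consider first $P_m$ with $m\ge2$. The algebra $HW^*(L,L)=R_m$ lies in degree
zero, so it is formal as a weighted algebra, and $y_a$ has weight $\gamma_a$.
Hence $\hom(L,-)$ is a homogeneous functor to complexes of $R_m$-modules.
After forgetting weights it is the equivalence of Theorem \ref{thm:LP};
compare \cite{AS}. The functor $M\mapsto M[y_0]$ identifies the folding of
$D^b\Coh(R_m)$ with the singularity category of $\{y_0\cdots y_m=0\}$, and sends
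$R_m/(y_a)$ to $K_a$ \cite[Proposition 2.3]{Nad}. It is homogeneous, since
$y_0\cdots y_m$ has weight zero. For $m=1$ the variety $P_1$ is a point, and we
match it with the split-generator $K_1$ of $\MF(\C^2,y_0y_1)$, whose endomorphism
algebra is $\C$. The category $\cW(T)$ is generated by a cotangent fiber with
endomorphism algebra $\C[N]$ \cite{Abo}, which we match with $\cO_{T^\vee}$.

Now take products, using Theorem \ref{thm:GPS}(2). The external product of
factorizations is fully faithful, because morphism complexes of free
factorizations are tensored. In each $A_i$ every index but one has its $K_a$
represented by a Lagrangian, and $|J_i|\ge2$, so such indices $a_i\in J_i$ exist.
The resulting product has $O_J$ in its support, since its differential vanishes
there. These products therefore split-generate by Theorem \ref{thm:support}(1).
\end{proof}

For a critical $J$ define a character $q_J$ of $\Gamma\oplus N$ by
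\[
q_J(\gamma_a)=\exp\big(2\pi\sqrt{-1}/|J_i|\big)\quad(a\in J_i),\qquad
q_J(\gamma_a)=1\quad(a\notin J),\qquad q_J|_N=1.
\]
It has finite image $\mu_J$, it fixes $V_J$ pointwise, and
$q_J(\gamma_a)\neq1$ for $a\in J$. Through $q_J$ our categories become
$\mu_J$-weighted.

\begin{corollary}\label{cor:trace}
Let $J$ be critical and $p\in O_J$. There is a trace $\chi_p$ on
$\cW(\cX)^{\mu_J}$ which vanishes on the objects whose support misses $p$, and
which is nonzero on some lifted Lagrangian.
\end{corollary}
\begin{proof}
As $q_J$ fixes $p$, the fiber $M|_p$ of a homogeneous factorization is a
$\mu_J$-weighted $\Z/2$-graded complex. Put
\[
\chi_p(M)=\sum_{\zeta\in\mu_J}\zeta^{-1}
\big(\dim H^0(M|_p)_\zeta-\dim H^1(M|_p)_\zeta\big).
\]
This makes sense for summands and is a trace. On the Lagrangian of Proposition
\ref{prop:product} its value is $\prod_i(1-q_J(\gamma_{a_i}))\ne0$, up to a root
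of unity.
\end{proof}

\section{The universal complete intersection}\label{sec:family}
In this section, we define the domain $E$ and the open set $\cU$.
All the tropical geometry we need is contained in Lemma \ref{lem:tropical}.

\subsection{The $A$-model}
Let $\varpi\colon\cX\to\TT$ be the map $(z,x)\mapsto(z_ax^{-a})_{a\in A}$.
Its fiber over $c_t=(c_at^{-\rho(a)})_a$ is $\bH$.
Choose coordinates $\TT\cong(\C^*)^k$ and write
\[
\varpi=c_t\exp(s+\sqrt{-1}\,\theta),\qquad \xi=\Log x .
\]
Then $(s,\xi)\in\R^k\times\R^n$ are affine coordinates on the target of $\Log$
for $\TT\times T$.

Let $\bar P$ be the closure of $P$ in the product of the projective spaces
$\mathbb P(\C^{A_i})$. It is smooth, and the divisors $\{z_a=0\}$ have normal
crossings. For $z\in\bar P$ put $A(z)=\{a\mid z_a\ne0\}$. Since $\Sigma$ is closed
under taking subsets, the set
\[
Q=\{z\in\bar P\mid A(z)\in\Sigma\}
\]
is closed.

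\begin{lemma}\label{lem:tropical}
Fix $S>0$ and a neighborhood $\Omega$ of $Q$ in $\bar P$. For $t\gg0$ the
following hold on $\{|s|\le S\}\subset\cX$.
\begin{enumerate}
\item The coordinate $z$ lies in $\Omega$.
\item The map $\varpi$ is a submersion.
\item The set $C$ of critical points of $|\xi|^2$ on the fibers of $\varpi$ is
compact.
\end{enumerate}
\end{lemma}
\begin{proof}
On $\{|s|\le S\}$ we have, for $a,b\in A_i$ and uniformly in $t$,
\begin{equation}\label{eq:log}
\log|z_a/z_b|=\langle a-b,\xi\rangle-(\rho(a)-\rho(b))\log t+O(1).
\end{equation}

(1) Take a sequence of such points, with $t\to\infty$, whose first coordinates
converge to $z\in\bar P$. For $a\in A(z)$ the left side of \eqref{eq:log} is
bounded below. Dividing by $\log t$, we see that the inequalities
\[
\langle a-b,\xi'\rangle\ge\rho(a)-\rho(b)\qquad(a\in A(z)\cap A_i,\ b\in A_i)
\]
can be solved for $\xi'$ with arbitrarily small error. The right sides for which
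a finite linear system is solvable form a closed cone, so there is an exact
solution $\xi'$. Then $A(z)\subset I(\xi')$ and $z\in Q$.
As $\bar P$ is compact, (1) follows.

(2) In logarithmic coordinates on $T$, the Jacobian of the equations of the fiber
through $(z,x)$ is
\[
\Jac_z\colon\C^n\to\C^r,\qquad
u\mapsto\Big(\sum_{a\in A_i}z_a\langle a,u\rangle\Big)_i .
\]
Up to scaling of the rows, it is defined for all $z\in\bar P$. A linear relation
among the rows with coefficients $\kappa_i$ gives
$\sum_i\sum_{a\in A_i}\kappa_iz_av_a=0$, because $\sum_{a\in A_i}z_a=0$.
For $z\in Q$, assumption \eqref{eq:generic} forces all $\kappa_i$ to vanish.
So $\Jac_z$ is surjective on a compact neighborhood $Q'$ of $Q$.
Apply (1) to $Q'$.

(3) Fix $t$, and suppose that $(z_l,x_l)\in C$ with $|\xi_l|\to\infty$.
We may assume $z_l\to z\in Q'$ and $\xi_l/|\xi_l|\to u$. By \eqref{eq:log},
$\langle a,u\rangle$ is constant on each $A(z)\cap A_i$, so $\Jac_z(u)=0$.
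Since $\Jac_z$ is surjective, there are $u_l\in\ker\Jac_{z_l}$ converging to $u$.
The derivative of $|\xi|^2$ along $u_l$ is
$2\langle\xi_l,\operatorname{Re}u_l\rangle$, which is positive for large $l$.
This is a contradiction.
\end{proof}

In particular $\bH$ is smooth. Throughout, we choose first $S$, then $t$, and
then a radius $R$, each sufficiently large in terms of the previous ones.

\begin{definition}
For $0<\epsilon\le S$ put
\[
\psi=|\xi|^2/R^2,\qquad \phi_\epsilon=\psi+|s|^2/\epsilon^2,\qquad
E_\epsilon=\{\phi_\epsilon\le1\}\subset\cX,\qquad E=E_S .
\]
\end{definition}

Each $\phi_\epsilon$ is a strictly plurisubharmonic exhaustion of $\cX$.
We take $R$ so large that $\psi<1/2$ on $C$.

\begin{lemma}\label{lem:regular}
For $R\gg0$, the number $1$ is a regular value of $\phi_\epsilon$ for every
$\epsilon\in(0,S]$. Hence the $E_\epsilon$ are Weinstein subdomains, all
deformation equivalent to $E$.
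\end{lemma}
\begin{proof}
At a point of $E_\epsilon\setminus C$, the function $\phi_\epsilon$ has nonzero
derivative along the fiber. Along the compact set $C$ choose a continuous lift
$v$ of $\sum s_l\partial_{s_l}$. Then
$v\phi_\epsilon=2\phi_\epsilon+(v|\xi|^2-2|\xi|^2)/R^2$. For large $R$,
independently of $\epsilon$, this is positive where $\phi_\epsilon=1$.
\end{proof}

\subsection{The $B$-model}
The map $\varpi$ induces
\[
\varpi_*\colon\Gamma\oplus N\to\Gamma,\qquad
(\gamma,\nu)\mapsto\gamma-\sum_a\langle a,\nu\rangle\gamma_a .
\]
From now on, $\Gamma$-weightings are the ones given by $\varpi_*$.
In particular $G=\Hom(\Gamma,\C^*)$ acts on $\cY$.
Let $\cU\subset\cY$ be the open set where $\{a\mid y_a=0\}\in\Sigma$.

\begin{lemma}\label{lem:cox}
We have $([\cU/G],W)=(\bY,W_\bY)$.
\end{lemma}
\begin{proof}
The dense torus of $\cY$ has cocharacter lattice $\Z^A\oplus\Z^n$. Map it onto
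$\Z^n\oplus\Z^r$, sending the $a$-th basis vector to $v_a$ and $u\in\Z^n$ to
$(-u,0)$. The kernel consists of the pairs $((k_a),-\sum k_aa)$ with
$\sum_{a\in A_i}k_a=0$ for all $i$. These are exactly the cocharacters of $G$.
The cones of $\cU$ map to the cones of $\bY$, so $[\cU/G]$ is a Cox presentation
of $\bY$. The $i$-th summand of $W_\bY$ pulls back to $w_i$.
\end{proof}

\section{From the family to its fiber}\label{sec:fiber}
In this section, we prove that $\cW(E)^\Gamma\simeq\cW(\bH)$. We first put $E$ in
a normal form, and then remove the circles of the base one at a time.

\subsection{A normal form}
Let $\Theta=(S^1)^k$ and $\mathbf F=\{s=0,\ \psi\le2\}\subset\cX$.
By Lemma \ref{lem:tropical}, $\theta\colon\mathbf F\to\Theta$ is a bundle of
compact manifolds with boundary. The form $\lambda=-d^c\psi$ is a Liouville form
on each fiber. Its fiberwise Liouville field $Z_\fib$ is the fiberwise gradient
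of $\psi$. So $Z_\fib\psi\ge0$, and the inequality is strict where $\psi\ge1/2$.

Let $B$ be $(S^1)^j$ or the product of $(S^1)^{j-1}$ with an interval, with
coordinates $\beta_1,\dots,\beta_j$. For a smooth map $g\colon B\to\Theta$, pull
back $\mathbf F$, $\lambda$ and $\psi$, and put
\[
M(g)=\{\psi+|\sigma|^2\le1\}\subset g^*\mathbf F\times\R^j,\qquad
\lambda_g=\lambda+\frac2\epsilon\sum_l\sigma_l\,d\beta_l .
\]
The form $d\lambda_g$ is symplectic, since $d\lambda$ is symplectic on the fibers.
The $1$-form $\lambda-\iota_{Z_\fib}d\lambda$ vanishes on the fibers, so it equals
$2\sum h_l\,d\beta_l$ for functions $h_l$ on $g^*\mathbf F$. The Liouville field
of $\lambda_g$ is then
\[
Z_\fib+\sum_l(\sigma_l+\epsilon h_l)\,\partial_{\sigma_l}.
\]
As $\epsilon\to0$ this converges to
$Z_0=Z_\fib+\sum\sigma_l\partial_{\sigma_l}$, which points strictly outward along
$\{\psi+|\sigma|^2=1\}$. We take $\epsilon$ small, which can be done uniformly
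for a compact family of maps $g$. The following properties result.
\begin{itemize}
\item If $B$ is closed, $M(g)$ is a Liouville domain, and a homotopy of $g$ gives
a Liouville deformation.
\item The Liouville flow preserves $\beta$. Over an interval on which $g$ is
independent of $\beta_j$, the completion is the product of a Liouville manifold
with the cotangent bundle of that interval.
\item Consequently, if $B$ has boundary, maps and homotopies which are
independent of $\beta_j$ near $\partial B$ give Liouville sectors and
deformations of them.
\end{itemize}
Let $M_j$ be $M(g)$ for the inclusion $g$ of the first $j$ circles of $\Theta$.
The domain $M_0=\bH\cap\{\psi\le1\}$ contains all critical points of $\psi|_\bH$,
so it completes to $\bH$.

\begin{lemma}\label{lem:normal}
For small $\epsilon$, the domain $M_j$ is deformation equivalent to the Stein
domain $E_\epsilon\cap\{s_l=\theta_l=0\text{ for }l>j\}$, compatibly with the maps
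to $\Theta$. In particular each $M_j$ is Weinstein up to deformation, and $M_k$ is
deformation equivalent to $E$.
\end{lemma}
\begin{proof}
We treat $j=k$; the other cases are identical. By Ehresmann's theorem, identify
$\{\psi\le2,\ |s|<\epsilon_0\}$ with $\mathbf F\times\{|s|<\epsilon_0\}$,
compatibly with $s$ and $\theta$. Substitute $s=\epsilon\sigma$ with
$|\sigma|\le2$. The function $\phi_\epsilon$ and the form
\[
-d^c\phi_\epsilon=-d^c\psi+\frac2\epsilon\sum_l\sigma_l\,d\theta_l
\]
then differ from $\psi|_{\mathbf F}+|\sigma|^2$ and $\lambda_g$ by $O(\epsilon)$
in the $C^1$-norm.

The inverse of $d\lambda_g$ is bounded as $\epsilon\to0$. Indeed, if
$\iota_vd\lambda_g$ is bounded, its $d\sigma$-components show that the
$\theta$-components of $v$ are $O(\epsilon)$. Its restriction to the fibers then
bounds the fiber component of $v$, and its $d\theta$-components show that the
$\sigma$-components of $v$ are $O(\epsilon)$.

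Interpolate linearly between the two functions and between the two forms.
By the bound just proved, every interpolated form has nondegenerate differential
and Liouville field $Z_0+O(\epsilon)$. This field points outward along the level
$1$ of the interpolated function, which gives the deformation.
The last assertion now follows from Lemma \ref{lem:regular}.
\end{proof}

\subsection{Unwinding the base}
\begin{proposition}\label{prop:fiber}
There is an equivalence $\cW(E)^\Gamma\simeq\cW(\bH)$.
\end{proposition}
\begin{proof}
The universal cover of $(S^1)^j$ gives $\cW(M_j)$ a $\Z^j$-weighting, which for
$j=k$ is the $\Gamma$-weighting of $\cW(E)$. It suffices to prove
$\cW(M_j)^{\Z^j}\simeq\cW(M_{j-1})^{\Z^{j-1}}$ for $1\le j\le k$.

Deform $M_j$ by composing the last coordinate with a degree one map
$\tau\colon S^1\to S^1$ which is $0$ near $[0,\pi]$. The hypersurfaces
$\beta_j=0$ and $\beta_j=\pi$ have neighborhoods $M_{j-1}\times T^*(-1,1)$, and
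cut $M_j$ into two sectors $M^\pm$. On either half circle, $\tau$ can be homotoped
to a constant while staying fixed near a chosen end and locally constant near the
other. This deforms $M^\pm$ to $M_{j-1}\times T^*[0,1]$ without changing the
collar at the chosen end. By Theorem \ref{thm:GPS}(2), all four functors
$\cW(M_{j-1})\to\cW(M^\pm)$ are homogeneous equivalences.

Apply Theorem \ref{thm:GPS}(4) and Lemma \ref{lem:weights}. Over each piece, the
$\Z^j$-cover is a disjoint union of $\Z$ copies of the $\Z^{j-1}$-cover, arranged
along the real line. So $\cW(M_j)^{\Z^j}$ is the homotopy colimit of the infinite
zigzag
\[
\cdots\to\cW(M^-)^{\Z^{j-1}}\leftarrow\cW(M_{j-1})^{\Z^{j-1}}\to
\cW(M^+)^{\Z^{j-1}}\leftarrow\cW(M_{j-1})^{\Z^{j-1}}\to\cdots .
\]
All arrows are equivalences and the indexing poset is contractible. The colimit
is therefore equivalent to any one term.
\end{proof}

\section{Supports of cocores}\label{sec:supports}
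In this section, we identify the kernel of the restriction from $\cX$ to $E$.
Let $D_1,\dots,D_l$ be the cocores of $(\cX,\phi_S)$ outside $E$. Regard them as
objects of $\MF(\cY,W)$ by Proposition \ref{prop:product}, and put
\[
\mathcal Z=\bigcup_j\supp D_j\subset\Crit W .
\]
The $D_j$ are disks, so they lift to every cover and are homogeneous for
$\Gamma\oplus N$. Hence $\mathcal Z$ is a closed union of orbits $O_J$.
We decide which orbits occur. There are finitely many $J$, so the largeness
conditions on $S$, $t$ and $R$ below can be met simultaneously.

\subsection{Unstable strata}
\begin{lemma}\label{lem:unstable}
If $J$ is critical and $J\notin\Sigma$, then $O_J\subset\mathcal Z$.
\end{lemma}
\begin{proof}
Let $\cL$ be the local system on $P$ with monodromy $q_J$ or $q_J^{-1}$.
Let $\iota\colon P\to\bar P$ be the inclusion, and put
$\Delta=\bigcup_{a\in J}\{z_a=0\}\subset\bar P$.
A point of $\Delta$ has small neighborhoods whose intersection with $P$ is
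homotopy equivalent to a torus. On one circle factor of this torus $\cL$ has
monodromy $q_J(\gamma_a)^{\pm1}\ne1$. Thus $R\iota_*\cL$ has zero stalks along
$\Delta$. As $\Delta$ is compact,
\[
\varinjlim_{\Omega\supset\Delta}H^*(\Omega\cap P;\cL)
=H^*(\Delta;R\iota_*\cL|_\Delta)=0,
\]
where $\Omega$ runs over open neighborhoods. Since $H^*(P;\cL)$ is finite
dimensional, there is one $\Omega$ for which
$H^*(P;\cL)\to H^*(\Omega\cap P;\cL)$ is zero, for both choices of $\cL$.

No member of $\Sigma$ contains $J$, so $Q\subset\Delta\subset\Omega$.
For $t\gg0$, Lemma \ref{lem:tropical}(1) gives $E\subset(\Omega\cap P)\times T$.
By the K\"unneth formula, $H^*(\cX;\cL)\to H^*(E;\cL)$ is zero.

Take $p\in O_J$. The trace $\chi_p$ of Corollary \ref{cor:trace} is nonzero on
some Lagrangian. By Lemma \ref{lem:trace} it is nonzero on some $D_j$, so
$p\in\supp D_j$.
\end{proof}

\subsection{Stable strata}
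\begin{lemma}\label{lem:small}
Suppose that $J=I(\xi_J)$ is critical. Then, after a deformation of $E$, there is
a Weinstein subdomain $E_J\subset E$ such that $\cW(E_J)^{\mu_J}$ has a nonzero
trace.
\end{lemma}
\begin{proof}
Let $\cX_J\subset\TT\times T$ be cut out by the equations
$\sum_{a\in J_i}z_a=0$. It is the product of the pairs of pants indexed by the
$J_i$ with the torus $(\C^*)^{A\setminus J}\times T$, and $q_J$ is trivial on this
torus. Corollary \ref{cor:trace}, applied to $\cX_J$ in place of $\cX$, gives a
nonzero trace on $\cW(\cX_J)^{\mu_J}$.

Let $\varphi=|\Log|^2$ on $\TT\times T$, and fix a number $b$ larger than all
critical values of $\varphi|_{\cX_J}$. Consider the point
\[
g_t=\big((t^{\langle a,\xi_J\rangle-\rho(a)})_{a\in A},\ t^{\xi_J}\big)
\in\TT\times T .
\]
The translate $g_t^{-1}\cX$ has equations $\sum_{a\in A_i}t^{-\delta_a}z_a=0$,
where $\delta_a=0$ for $a\in J$ and $\delta_a>0$ otherwise. As $t\to\infty$ it
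converges smoothly to $\cX_J$ on compact sets. Put
\[
\varphi_J=\varphi(g_t^{-1}\,\cdot\,)-b,\qquad E_J=\cX\cap\{\varphi_J\le0\}.
\]
For $t\gg0$ this is a Stein domain, deformation equivalent inside $\TT\times T$ to
$\cX_J\cap\{\varphi\le b\}$. So $\cW(E_J)^{\mu_J}$ has a nonzero trace.

The map $(z,x)\mapsto(z_ax^{-a})$ sends $g_t$ to $t^{-\rho}$, so $|s|$ is bounded
on $E_J$ independently of $t$. Take $S$ larger than twice this bound, and $R$
larger than twice the maximum of $|\xi|$ on $E_J$. Then $\phi_S<1/2$ on $E_J$.
For small $\eta>0$, a regularized maximum of $\phi_S$ and $3/4+\eta\varphi_J$ is
strictly plurisubharmonic on $E$ \cite[Chapter 3]{CE}. It equals $\phi_S$ near
$\partial E$ and $3/4+\eta\varphi_J$ near $E_J$, and its sublevel set at $3/4$ is
$E_J$. Linear interpolation with $\phi_S$ is the required deformation.
\end{proof}

\begin{lemma}\label{lem:stable}
If $J$ is critical and $J\in\Sigma$, then $O_J\not\subset\mathcal Z$.
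\end{lemma}
\begin{proof}
Suppose otherwise, so that $V_J\subset\mathcal Z$. Enlarging $J$ shrinks $V_J$,
so we may assume $J=I(\xi_J)$. Write $\mu=\mu_J$ and $q_a=q_J(\gamma_a)$.
Apply Theorem \ref{thm:GPS}(3) to $E\subset\cX$ and then to $E_J\subset E$.
This presents $\cW(E_J)^\mu$ as a quotient of $\MF(\cY,W)^\mu$ by a subcategory
which is closed under twists and contains the $D_j$.

Multiplication by $y_a$ is a natural transformation $M\to M(q_a)$. It descends to
this quotient and extends to summands. So does the Koszul functor $\Kos$, the
composite of the cones of the $y_a$ with $a\in J$. For a factorization $M$, the
object $\Kos(M)$ is supported in $V_J\subset\mathcal Z$. By Theorem
\ref{thm:support}(1) and Lemma \ref{lem:weights}(2), it is split-generated by
twists of the $D_j$. Hence $\Kos$ vanishes on $\cW(E_J)^\mu$.
For every trace $\chi$ on this category and every object $M$, we obtain
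\[
0=\chi(\Kos M)=\chi(M)\prod_{a\in J}(q_a-1).
\]
All $q_a$ here differ from $1$, so $\chi=0$. This contradicts Lemma
\ref{lem:small}.
\end{proof}

\section{Homological mirror symmetry}\label{sec:hms}
In this section, we deduce the two theorems of the introduction.

\begin{proof}[Proof of Theorem \ref{thm:B}]
An orbit $O_J$ lies in $\cU$ if and only if $J\in\Sigma$. Lemmas
\ref{lem:unstable} and \ref{lem:stable} therefore say that
\[
\mathcal Z=\Crit W\setminus\cU .
\]
By Theorem \ref{thm:support}, the $D_j$ split-generate the kernel of restriction
to $\cU$, and the quotient by them is $\MF(\cU,W)$. Combining this with Theorem
\ref{thm:GPS}(3) and Proposition \ref{prop:product}, we get
\[
\cW(E)\simeq\cW(\cX)/\langle D_j\rangle\simeq\MF(\cY,W)/\langle D_j\rangle
\simeq\MF(\cU,W).
\]
Each of these equivalences is homogeneous for $\Gamma\oplus N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
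Pass to $\Gamma$-weightings through $\varpi_*$. We have
\[
\cW(\bH)\simeq\cW(E)^\Gamma\simeq\MF(\cU,W)^\Gamma
=\MF([\cU/G],W)=\MF(\bY,W_\bY).
\]
The first equivalence is Proposition \ref{prop:fiber}. The second is Theorem
\ref{thm:B} with Lemma \ref{lem:weights}(3). The two equalities are
\eqref{eq:stack} and Lemma \ref{lem:cox}.
\end{proof}

\end{document}
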